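\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Necessary and Sufficient Conditions for Empirical Quantile CLTs
with Time Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize when the empirical quantile process of $n$ independent
copies of $\{X_t:t\in E\}$ satisfies a CLT uniformly in $t\in E$ and in
levels from closed subintervals of $(0,1)$. For a Gaussian process on an
arbitrary index set, the CLT holds if and only if the candidate limit of
the medians is bounded and uniformly continuous. With the usual weight,
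it then holds over all of $(0,1)$. For an arbitrary L\'evy process
started at zero, the criterion is continuity of the quantile density
together with a series test. For a self-similar process, the CLT on
$[0,T]$ is equivalent to the CLT on $[1,2]$. After an independent random
start, the CLT holds for every martingale and every L\'evy process.
\end{abstract}

\section{Introduction}

Fix a set $E$ and a real process $X=\{X_t:t\in E\}$, called the input
process, with independent copies $X^{(1)},X^{(2)},\dots$. Write
$C_{t,x}$ for the set of paths whose value at $t$ is at most $x$, and
$\C$ for the class of all these sets. Put $F(t,x)=P(X_t\le x)$ and
\[
F_n(t,x)=\frac1n\sum_{i=1}^n1\{X^{(i)}_t\le x\},\qquad
\nu_n(t,x)=\nu_n(C_{t,x})=\sqrt n\,\bigl(F_n(t,x)-F(t,x)\bigr),
\]
and let $G$ be the centered Gaussian process with the covariance of
$\nu_n$. For $0<\alpha<1$ let
\[
\tau_\alpha(t)=\inf\{x:F(t,x)\ge\alpha\},\qquad
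\tau^n_\alpha(t)=\inf\{x:F_n(t,x)\ge\alpha\}.
\]
The empirical quantile process and, where it exists, the quantile density
are
\[
W_n(t,\alpha)=\sqrt n\,\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr),
\qquad q_t(\alpha)=\frac{\partial}{\partial\alpha}\tau_\alpha(t).
\]

A sequence of processes \emph{satisfies the CLT on} $\Gamma$ if it
converges weakly in $\ell_\infty(\Gamma)$, in the sense of \cite{vw}, to
a tight centered Gaussian limit. The limit may be degenerate, and the
processes may be unbounded on events whose outer probability tends to
zero. A subclass of $\C$ is \emph{Donsker} if $\nu_n$ satisfies the CLT
on it. The letter $I$ always denotes a closed subinterval of $(0,1)$. We
say that the \emph{quantile CLT holds on $E$} if $W_n$ satisfies the CLT
on $E\times I$ for every $I$. A centered Gaussian process $Y$ is
\emph{GC} if it has a version that is bounded and uniformly continuous
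for the distance $d_Y(s,t)=\|Y_s-Y_t\|_2$.

Swanson \cite{sw1,sw2} proved CLTs for a single quantile of Brownian
motions. Kuelbs and Zinn \cite{kz1} combined the empirical CLT of
\cite{kkz} with the inversion method of Vervaat \cite{ve}. They showed
that the quantile CLT holds if $\C$ is Donsker and the marginal densities
are suitably regular. Their Theorem 3 applies this to $X_t=Y_t+Z$, where
$Z$ is an independent variable with a good density. There $Y$ is a
Gaussian process on a compact subset of $\R^d$ with H\"older continuous
$d_Y$, a compound Poisson process, or a martingale or L\'evy process
whose increments satisfy a H\"older moment condition. They also treated
symmetric stable processes and fractional Brownian motions started at
zero, and in \cite{kz2} a class of self-similar processes. Kevei and
Mason \cite{km} obtained Bahadur--Kiefer representations for fractional
Brownian motion. All these papers give sufficient conditions. For a
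single distribution, Beare and Kaji \cite{bk} characterized convergence
of the quantile process in $L_1(0,1)$.

We look for conditions that are also necessary. Section 2 shows that the
inversion can be reversed. For any input with uniformly bounded
densities, this reduces the quantile CLT exactly to an empirical CLT and
a compactness property of $\{q_t\}$. Section 3 supplies the empirical
CLTs. Section 4 returns to $X_t=Y_t+Z$. Theorem \ref{start} removes the
increment conditions on martingales and L\'evy processes, and gives the
exact condition on a Gaussian $Y$. Section 5 dispenses with $Z$. Its
Theorem \ref{gauss}, the main result, settles the problem for all
Gaussian inputs, with no assumption on the index set or the variances and
over the whole range of levels. Theorem \ref{levy} characterizes the
quantile CLT for all L\'evy processes. Theorem \ref{self} removes three
of the five hypotheses in the main theorem of \cite{kz2}.

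\section{A Converse to Vervaat's Approach}

We write $\|\cdot\|_\Gamma$ for the supremum norm over $\Gamma$,
$N(\Gamma,d,u)$ for covering numbers, and $K$ for constants that may
change from line to line. We use the following standard facts.

\medskip\noindent{\bf(F1)} \cite[Section 1.5]{vw}. Let the finite
dimensional distributions of $Z_n$ converge to those of a centered
Gaussian process $Z$. The CLT holds on $\Gamma$ if and only if
$(\Gamma,d_Z)$ is totally bounded and $Z_n$ is asymptotically uniformly
$d_Z$-equicontinuous in probability. In that case $Z$ is GC. By the
finite partition criterion, the CLT passes to finite unions. It also
holds on $\Gamma$ if, for each $\eta>0$, it holds on a subset
$\Gamma_\eta$ with
$\limsup_nP^*(\|Z_n\|_{\Gamma\setminus\Gamma_\eta}>\eta)\le\eta$.

\medskip\noindent{\bf(F2)} \cite[Chapter 2]{at}, \cite[Chapter 3]{lt},
\cite[Theorem 4 and Proposition 1]{kkz}. Let $Y,Y'$ be separable centered
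Gaussian processes on $\Gamma$, and let $m$ be a nonrandom function.
\begin{itemize}
\item \emph{Comparison.} If $d_Y\le d_{Y'}$, then
$\E\sup(Y+m)\le\E\sup(Y'+m)$, and $Y$ is GC whenever $Y'$ is.
\item \emph{Sudakov.} We have $u^2\log N(\Gamma,d_Y,u)\le K(\E\sup Y)^2$.
If $Y$ is GC, the left side and $\E\sup_{d_Y(s,t)\le u}|Y_s-Y_t|$ tend
to $0$ with $u$.
\item \emph{Concentration.} If all variances are at most $1$ and
$S=\sup(Y+m)$ is finite, then $\operatorname{Var}S\le1$ and
$P(S>\E S+u)\le e^{-u^2/2}$.
\end{itemize}

\noindent{\bf(F3)} The bounded difference inequality \cite{mcd}. A
measurable supremum $\omega=\|\nu_n\|_\Gamma$ satisfies
$P(\pm(\omega-\E\omega)>u)\le e^{-2u^2}$. If a set of samples of size $n$
has probability at least $1/2$, then with probability at least
$1-2e^{-u^2}$ the sample differs from some member of that set in at most
$u\sqrt n$ places.

\medskip
Since $\tau^n_\alpha(t)\le x$ exactly when $F_n(t,x)\ge\alpha$, we have,
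for $\Delta<\alpha<1-\Delta$,
\begin{equation}\label{sandwich}
\sup_x|F_n(t,x)-F(t,x)|\le\Delta\quad\Longrightarrow\quad
\tau_{\alpha-\Delta}(t)\le\tau^n_\alpha(t)\le\tau_{\alpha+\Delta}(t).
\end{equation}
Put $u_n(t,\alpha)=\nu_n(t,\tau_\alpha(t))$. At each point where
$q_t(\alpha)$ exists,
\begin{equation}\label{pointwise}
W_n(t,\alpha)=-q_t(\alpha)u_n(t,\alpha)+o_P(1).
\end{equation}
If $q_t(\alpha)>0$, then $F(t,\tau_\alpha(t))=\alpha$, and
\eqref{pointwise} is Ghosh's form of the Bahadur representation
\cite{gh}. If $q_t(\alpha)=0$, it follows from the delta method for
uniform order statistics. So when $q$ exists everywhere, the finite
dimensional distributions of $W_n$ converge to those of
\begin{equation}\label{limit}
W(t,\alpha)=q_t(\alpha)\,G(t,\tau_\alpha(t)).
\end{equation}
This is the limit in all our quantile CLTs. The smoothness needed is the
following.

\medskip\noindent{\bf(S)} $q_t$ exists on $(0,1)$ for every $t$, and the
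family $\{q_t:t\in E\}$ is uniformly bounded and equicontinuous on every
$I$.

\begin{lem}\label{necS}
The quantile CLT implies (S).
\end{lem}

\begin{proof}
Fix $I$, let $W$ be the limit, and define $v_t(\alpha)\ge0$ by
$\E W(t,\alpha)^2=\alpha(1-\alpha)v_t(\alpha)^2$. By tightness, $v$ is
bounded on $E\times I$. Weak convergence to a tight limit implies
convergence in the bounded Lipschitz metric \cite[Section 1.12]{vw}.
Hence the bounded Lipschitz distance between the laws of $W_n(t,\alpha)$
and $W(t,\alpha)$ tends to $0$ uniformly on $E\times I$. We claim that
\begin{equation}\label{unifdiff}
\sup_{t\in E,\ \alpha\in I,\ |h|\le2}
\bigl|\sqrt n\,(\tau_{\alpha+h/\sqrt n}(t)-\tau_\alpha(t))
-hv_t(\alpha)\bigr|\to0 .
\end{equation}
If not, then along a subsequence there are $t_n$, $\alpha_n\to\alpha$ and
$h_n\to h$ with $v_{t_n}(\alpha_n)\to v$ and
$|\psi_n(h_n)-vh|\ge\eta>0$, where $\psi_n$ is the nondecreasing function
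\[
\psi_n(y)=\sqrt n\,\bigl(\tau_{\alpha_n+y/\sqrt n}(t_n)
-\tau_{\alpha_n}(t_n)\bigr).
\]
Suppose that $\psi_n(h_n)\ge vh+\eta$; the other sign is handled in the
same way. Let $U_n$ be the $\lceil n\alpha_n\rceil$th smallest of $n$
independent uniform variables. Then $\zeta_n=\sqrt n(U_n-\alpha_n)$
converges in law to $\zeta\sim N(0,\alpha(1-\alpha))$. Also
$\psi_n(\zeta_n)$ has the law of $W_n(t_n,\alpha_n)$, so it converges in
law to $v\zeta$. Therefore
\[
P(v\zeta\ge vh+\eta)\ge\limsup P(\psi_n(\zeta_n)\ge vh+\eta)
\ge\lim P(\zeta_n\ge h_n)=P(\zeta\ge h).
\]
This is false both for $v>0$ and for $v=0$, so \eqref{unifdiff} holds.

Every small $y\ne0$ equals $h/\sqrt n$ for a large $n$ and some
$1\le|h|\le2$. Thus the difference quotients of $\tau_\cdot(t)$ at
$\alpha$ converge to $v_t(\alpha)$ uniformly on $E\times I$, and $q=v$.
The quotient over a short interval $[\alpha,\beta]\subset I$ is close to
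both $q_t(\alpha)$ and $q_t(\beta)$, which gives equicontinuity.
\end{proof}

For $\ep>0$ let
$\Gamma(I,\ep)=\{(t,\alpha)\in E\times I:q_t(\alpha)>\ep\}$.

\begin{lem}\label{invert}
Assume (S). Then $W_n$ satisfies the CLT on every $\Gamma(I,\ep)$ if and
only if $u_n$ does.
\end{lem}

\begin{proof}
Let $\Gamma=\Gamma(I,\ep)$ and $\Gamma'=\Gamma(I',\ep/2)$, where $I$ lies
in the interior of $I'$. Fix $M$. For $(t,\alpha)\in\Gamma$ and
$|h|\le M$ put $\beta=\alpha+h/\sqrt n$. By (S), uniformly in
$t,\alpha,h$, we have $(t,\beta)\in\Gamma'$ for large $n$ and
\[
r:=\sqrt n\,(\tau_\beta(t)-\tau_\alpha(t))=hq_t(\alpha)+o(1).
\]
The definition of the empirical quantile gives
\begin{equation}\label{switch}
W_n(t,\alpha)\le r\iff u_n(t,\beta)\ge-h,\qquad
u_n(t,\alpha)\ge h\iff W_n(t,\beta)\le-r .
\end{equation}
Let $Z_n$ be whichever of $u_n,W_n$ is assumed to satisfy the CLT on
$\Gamma'$. For fixed $t$ its limit is a Brownian bridge, or $q_t$ times
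one. By (S) and (F1), $\|Z_n\|_{\Gamma}$ is bounded in outer probability,
and
\[
\sup_{t,\alpha,h}|Z_n(t,\beta)-Z_n(t,\alpha)|\to0
\]
in outer probability for every $M$.

Let $\eta>0$. If $Z_n=u_n$, take $h=-u_n(t,\alpha)\pm\eta$ in the first
equivalence of \eqref{switch}. If $Z_n=W_n$, take
$h=-W_n(t,\alpha)/q_t(\alpha)\pm\eta$ in the second. In both cases, for
$M$ large and outside an event of small outer probability,
\[
|W_n(t,\alpha)+q_t(\alpha)u_n(t,\alpha)|\le\eta\,q_t(\alpha)+o(1)
\quad\text{uniformly on }\Gamma .
\]
Hence $\|W_n+qu_n\|_\Gamma\to0$ in outer probability. Both $q$ and $1/q$
are bounded on $\Gamma$, so the other process satisfies the CLT there.
\end{proof}

\begin{thm}\label{general}
For an arbitrary input process, the quantile CLT holds if and only if (S)
and the following two conditions hold.

\smallskip\noindent{\bf(D)} The class
$\{C_{t,\tau_\alpha(t)}:(t,\alpha)\in\Gamma(I,\ep)\}$ is Donsker for all
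$I$ and $\ep>0$.

\smallskip\noindent{\bf(N)} For all $I$ and $\eta>0$,
$\ \lim_{\ep\to0}\limsup_n
P^*(\|W_n\|_{(E\times I)\setminus\Gamma(I,\ep)}>\eta)=0$.
\end{thm}

\begin{proof}
Sufficiency follows from \eqref{pointwise}, Lemma \ref{invert} and (F1).
Lemmas \ref{necS} and \ref{invert} show that (S) and (D) are necessary.
Off $\Gamma(I,\ep)$ we have $\|W(t,\alpha)\|_2\le\ep$. As $W$ is GC, (F2)
gives $\E\|W\|_{(E\times I)\setminus\Gamma(I,\ep)}\to0$ as $\ep\to0$. The
portmanteau theorem then gives (N).
\end{proof}

\begin{cor}\label{two}
(i) Suppose the $X_t$ have densities bounded by a common constant. Then
the quantile CLT holds if and only if (S) holds and
$\{C_{t,\tau_\alpha(t)}:t\in E,\alpha\in I\}$ is Donsker for every $I$.

(ii) Suppose $\C$ is Donsker. Then the quantile CLT holds if and only if
(S) holds.
\end{cor}

\begin{proof}
In (i), $q$ is bounded away from $0$, so $\Gamma(I,\ep)=E\times I$ for
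small $\ep$. In (ii), (D) holds and $\|\nu_n\|$ is bounded in outer
probability. By (S) and \eqref{sandwich},
$|W_n(t,\alpha)|\le\|\nu_n\|(q_t(\alpha)+o_P(1))$ uniformly on
$E\times I$, and this gives (N).
\end{proof}

\begin{rem}
The density assumptions of \cite[Theorem 2]{kz1} imply (S) and a common
bound on the densities $f(t,\cdot)$. Corollary \ref{two} therefore
contains the CLTs of that theorem and supplies their converse. Under (S)
and a common bound, the CLTs for $W_n$ and for
$f(t,\tau_\alpha(t))W_n=W_n/q$ are equivalent.
\end{rem}

\begin{rem}
Condition (N) refers to $W_n$ itself, and we have no explicit substitute
for it that is valid for all inputs. It cannot be dropped. Take
$E=\{1,2,\dots\}$ and $X_t=\xi_t/\log(t+1)$, with independent standard
Cauchy $\xi_t$. Then (S) and (D) hold, and \eqref{limit} is GC on each
$E\times I$. But $\sum_tP(\min_{i\le n}X^{(i)}_t>M)=\infty$ for all $n$
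and $M$, so $\sup_tW_n(t,\frac12)=\infty$ a.s. Thus the existence of the
limit does not imply the CLT in general. Section 5 shows that, given (S),
it does for Gaussian and L\'evy inputs.
\end{rem}

\section{Empirical CLTs over $\C$}

\subsection{Gaussian process empirical CLTs over $\C$}

In this subsection $E$ is countable, $Y$ is a centered Gaussian process,
$d=d_Y$, and $X_t=Y_t+Z$. We assume one of the following.

\smallskip\noindent(A) $Z$ is independent of $Y$ and has a density
bounded by $\kappa$.

\noindent(B) $Z=0$ and $\E Y_t^2=1$ for all $t$. In this case put
$\kappa=1$.

\smallskip\noindent
Constants depend only on $\kappa$. Let $B=B^Y$ be L\'evy's Brownian
motion on the Hilbert space $L_2(P)$, evaluated at the points $Y_t$. It
is a centered Gaussian process with
\begin{equation}\label{LBM}
\E(B_s-B_t)^2=\|Y_s-Y_t\|_2 .
\end{equation}
Put $b(\delta)=\sup_t\E\sup_{s:d(s,t)\le\delta}B_s$. We write $\varphi$
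and $\Phi$ for the standard normal density and distribution function.

Following Gin\'e and Zinn \cite{gz}, we stop the chaining at sets of
probability of order $n^{-1/2}$. Below that scale we count the sample
paths that change sides of a level, as in work on random hyperplane
tessellations \cite{pv,dms}. The estimates of \cite{dms} are sharp up to
logarithmic factors. So are the bounds on $\|\nu_n\|$ that Bartl and
Mendelson \cite{bm} proved in case (B). A characterization of the CLT
cannot afford such factors. We avoid them by weighting each path
according to its distance from the level.

\begin{lem}\label{flips}
For all $s,t,x$ we have $P(C_{s,x}\triangle C_{t,x})\le Kd(s,t)$.
Moreover, let $0<\delta\le1/4$ and
\[
\Pi_{t,x}=\sup_{s:d(s,t)\le\delta}
\#\{i\le n:X^{(i)}\in C_{s,x}\triangle C_{t,x}\}.
\]
Then for any family of $M\ge2$ pairs $(t,x)$,
\[
\E\max\Pi_{t,x}\le K\bigl(n\delta+b(\delta)^2/\delta+\log M\bigr).
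\]
\end{lem}

\begin{proof}
Fix $(t,x)$. Let $\xi=Y_t/\|Y_t\|_2$, with $\xi=0$ if $\|Y_t\|_2=0$. For
$d(s,t)\le\delta$, orthogonal projection gives $Y_s-Y_t=c_s\xi+\eta_s$.
Here $|c_s|\le\delta$, $\|\eta_s\|_2\le\delta$, $d_\eta\le d$, and the
process $\eta$ is independent of $(\xi,Z)$. Define two functions of
$(\xi,Z)$ by
\[
A=1\{|X_t-x|\le2\delta(1+|\xi|)\},\qquad
a=\min\{1,\,2\delta/|X_t-x|\}.
\]
On $C_{s,x}\triangle C_{t,x}$ we have $|X_t-x|\le\delta|\xi|+|\eta_s|$.
If also $A=0$, then $|\eta_s|\ge|X_t-x|/2=\delta/a$. Hence
\begin{equation}\label{flip}
1\{X\in C_{s,x}\triangle C_{t,x}\}\le A+a^2\eta_s^2/\delta^2 .
\end{equation}

The density of $X_t$ is at most $\kappa$, so $\E a^2\le8\kappa\delta$.
In case (A), conditioning on $\xi$ gives $\E A\le8\kappa\delta$. In case
(B), $X_t=\xi$, and each $u$ with $|u-x|\le2\delta(1+|u|)$ satisfies
$\frac23(1+|x|)\le1+|u|\le2(1+|x|)$. These $u$ lie in an interval of
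length $8\delta(1+|x|)$, and $\varphi(u)\le1/(1+|u|)$. So
$\E A\le12\delta$. Taking expectations in \eqref{flip} with
$\delta=d(s,t)$ proves the first assertion, which is trivial if
$d(s,t)=0$ or $d(s,t)>1/4$.

Now apply \eqref{flip} to the $n$ copies. This gives
$\Pi_{t,x}\le\sum_iA_i+H^2$, where
\[
H=\delta^{-1}\sup_{s,u}\sum_iu_i\eta^{(i)}_s
\]
and $u$ ranges over the vectors $(a_iv_i)_{i\le n}$ with Euclidean norm
$|v|\le1$. Condition on all the $(\xi_i,Z_i)$, and write $\E'$ for the
conditional expectation. We argue as for Chevet's inequality. Since
$|u|\le1$ and $d(s,s')\le2\delta$,
\[
\E'\Bigl(\sum_iu_i\eta^{(i)}_s-\sum_iu_i'\eta^{(i)}_{s'}\Bigr)^2
\le4\delta\,d(s,s')+2\delta^2|u-u'|^2 .
\]
Compare with $2\sqrt\delta B_s+\sqrt2\,\delta\sum_iu_i\chi_i$, where the
$\chi_i$ are independent standard normal variables, independent of $B$.
We get $\E'H\le2b(\delta)/\sqrt\delta+(2\sum_ia_i^2)^{1/2}$. The
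variables whose supremum is $H$ have conditional variance at most $1$. By
concentration, $\zeta=(H-\E'H)_+$ satisfies $\E e^{\zeta^2/4}\le2$.
Altogether
\[
\Pi_{t,x}\le\sum_iA_i+8\sum_ia_i^2+16\,b(\delta)^2/\delta+2\zeta^2 .
\]
Each of the two sums has independent terms in $[0,1]$ with mean at most
$K\delta$, so its exponential has mean at most $e^{Kn\delta}$. To finish,
use $\E\max_{j\le M}V_j\le\log\sum_j\E e^{V_j}$ for the two sums and for
$\zeta^2/4$.
\end{proof}

\begin{prop}\label{empgauss}
Under (A) or (B), $\sup_n\E\|\nu_n\|_{E\times\R}\le K(1+\E\sup_EB)$. If
$B$ is GC, then $\C$ is Donsker.
\end{prop}

\begin{proof}
Let $\gamma=1+\E\sup B$, which we may assume finite. By Lemma
\ref{flips},
\[
d_G^2((s,x),(t,y))\le P(C_{s,x}\triangle C_{t,y})
\le Kd(s,t)+|F(s,x)-F(t,y)|.
\]
Compare $G$ with $\sqrt KB_t+B'(F(t,x))$, where $B'$ is an independent
standard Brownian motion. It follows that $\E\|G\|\le K\gamma$, and that
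$G$ is GC if $B$ is.

Fix $\delta\le1/4$, a minimal $\delta$-net of $(E,d)$, and
$m=\lceil1/\delta\rceil$. For $t$ in the net put $x_j=\tau_{j/m}(t)$,
with $x_0=-\infty$ and $x_m=\infty$. Let $\C_\delta$ consist of the
resulting sets $C_{t,x_j}$. There are at most $M=(m+1)N(E,d,\delta)$ of
them. Given $C=C_{s,y}$, choose $t$ in the net with $d(s,t)\le\delta$,
then $j$ with $x_j\le y<x_{j+1}$, and set $\pi C=C_{t,x_j}$. Then
\[
C\triangle\pi C\subset(C_{s,x_j}\triangle C_{t,x_j})\cup
(C_{s,x_{j+1}}\triangle C_{t,x_{j+1}})\cup
(C_{t,x_{j+1}}\setminus C_{t,x_j}).
\]
In particular $P(C\triangle\pi C)\le K\delta$. Lemma \ref{flips} controls
the number of sample paths in the first two sets. The number in the third
is binomial with mean at most $n\delta$, and is controlled by the last
step of the proof of that lemma. Therefore
\begin{equation}\label{remainder}
\E^*\sup_{C\in\C}|\nu_n(C)-\nu_n(\pi C)|
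\le K\Bigl(\delta\sqrt n+\frac{\lambda(\delta)}{\delta\sqrt n}\Bigr),
\qquad\lambda(\delta)=b(\delta)^2+\delta\log M .
\end{equation}
Since $d=d_B^2$, (F2) gives $\lambda(\delta)\le K\gamma^2$. It also gives
$\lambda(\delta)\to0$ as $\delta\to0$ if $B$ is GC.

For a finite class $\mathcal F$ of functions bounded by $1$,
\begin{equation}\label{finite}
\E\max_{f\in\mathcal F}|\nu_n(f)|\le K\Bigl(\E\max_{f\in\mathcal F}|G(f)|
+\frac{\log(1+\#\mathcal F)}{\sqrt n}\Bigr).
\end{equation}
Indeed, center the functions and adjoin $0$. Bernstein's inequality and
chaining with two distances \cite[Theorem 1.2.7]{ta} bound the left side
by $K(\gamma_2(\mathcal F,L_2)+\gamma_1(\mathcal F,L_\infty)/\sqrt n)$.
The majorizing measure theorem \cite[Theorem 2.1.1]{ta} bounds $\gamma_2$
by $K\E\max|G(f)|$, and $\gamma_1\le K\log(1+\#\mathcal F)$ by its
definition.

Take $\delta=\gamma/\sqrt n$. If $\delta\le1/4$, then \eqref{remainder}
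and \eqref{finite} for $\C_\delta$ give $\E\|\nu_n\|\le K\gamma$.
Otherwise $\|\nu_n\|\le\sqrt n\le4\gamma$.

Finally let $B$ be GC, and take $\delta=\ep/\sqrt n$. If $d_G(C,D)\le r$,
then $d_G(\pi C,\pi D)\le2r$ for large $n$, uniformly in $C,D$. Apply
\eqref{finite} to the differences of indicators of sets in $\C_\delta$ at
distance at most $2r$. With \eqref{remainder} this gives
\[
\limsup_n\E^*\sup_{d_G(C,D)\le r}|\nu_n(C)-\nu_n(D)|
\le K\ep+K\,\E\sup_{d_G(C,D)\le2r}|G(C)-G(D)|.
\]
Let $\ep\to0$ and $r\to0$, and apply (F1).
\end{proof}

\subsection{L\'evy process empirical CLTs over $\C$}

L\'evy processes are taken to be c\`adl\`ag and to start at $0$. Remove
the jumps of size greater than $1$ and apply Doob's inequality to the
rest. For a constant $K_X$ this gives
\begin{equation}\label{smalltime}
P\bigl(\sup_{s\le t}|X_s|>r\bigr)\le K_X\,t/r^2,\qquad0<t,r\le1 .
\end{equation}

An $\ep$-bracket is the family of sets lying between two measurable sets
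$L\subset U$ with $P(U\setminus L)\le\ep$. Suppose a class of sets can be
covered by $c\ep^{-c}$ such brackets for every $\ep\in(0,1)$. Then it is
Donsker, and $\sup_n\E^*\|\nu_n\|$ is bounded in terms of $c$ alone
\cite[Theorems 2.5.6 and 2.14.2]{vw}.

\begin{lem}\label{brackets}
Let $J\subset E$, $t\in E$, $\lambda\ge0$ and $m:J\to\R$. Suppose that
the event $\Omega_0=\{\sup_{s\in J}|X_s-X_t-m(s)|\le\lambda\}$ has
probability at least $1-\ep$. Suppose also that $X_t$ falls in any
half-open interval of length $\lambda$ with probability at most $\ep$,
which is no restriction if $\lambda=0$. Then
$\{C_{s,x}:s\in J,x\in\R\}$ is covered by at most $1+1/\ep$ brackets of
size $4\ep$.
\end{lem}

\begin{proof}
Choose $-\infty=y_0<\dots<y_k=\infty$ with $k\le1+1/\ep$ and
$P(y_{j-1}<X_t<y_j)\le\ep$. If $y_{j-1}\le x-m(s)<y_j$, then
\[
\{X_t\le y_{j-1}-\lambda\}\cap\Omega_0\ \subset\ \{X_s\le x\}\ \subset\
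\{X_t<y_j+\lambda\}\cup\Omega_0^c .
\]
The two outer sets differ by a set of probability at most $4\ep$.
\end{proof}

\begin{prop}\label{emplevy}
There is an absolute constant $K_0$ with the following property. For
every L\'evy process $X$ and every $b>0$, the class $\C$ on $E=[b,2b]$ is
Donsker, and
\[
P(\|\nu_n\|_{[b,2b]\times\R}>K_0+u)\le e^{-2u^2},\qquad n\ge1,\ u\ge0 .
\]
\end{prop}

\begin{proof}
Fix $\ep\in(0,1)$, and put $k=\lceil\ep^{-3}\rceil$ and $h=b/k$. Let $X'$
be an independent copy of $X$, and let $\lambda\ge0$ be the least number
with $P(|X_h-X_h'|>\lambda)\le\ep$. L\'evy's inequality gives
$P(\sup_{u\le h}|X_u-X_u'|>\lambda)\le2\ep$. By Fubini's theorem there is
a fixed path $m$ with $P(\sup_{u\le h}|X_u-m(u)|>\lambda)\le2\ep$. Hence,
for every $t$,
\[
P\Bigl(\sup_{t\le s\le t+h}|X_s-X_t-m(s-t)|>\lambda\Bigr)\le2\ep .
\]

Let $\mathcal Q(V;r)=\sup_xP(x\le V\le x+r)$. The Kolmogorov--Rogozin
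inequality \cite{ro} states that a sum $S$ of $k$ independent copies of
$V$ satisfies $\mathcal Q(S;r)\le K(k(1-\mathcal Q(V;r)))^{-1/2}$, with
$K$ absolute. If $\lambda>0$, its minimality gives
\[
\mathcal Q(X_h;\lambda/2)^2\le P(|X_h-X_h'|\le\lambda/2)<1-\ep .
\]
So for $t\ge b$,
\[
\mathcal Q(X_t;\lambda)\le2\mathcal Q(X_b;\lambda/2)
\le K(k\ep)^{-1/2}\le K\ep .
\]
Whether or not $\lambda=0$, Lemma \ref{brackets} applies on each of the
$k$ intervals $[t,t+h]$ that make up $[b,2b]$. It covers $\C$ by
$K\ep^{-4}$ brackets of size $K\ep$, with $K$ absolute. Thus $\C$ is
Donsker and $\E\|\nu_n\|\le K_0$. By right continuity the supremum may be
taken over a countable set, and (F3) gives the tail bound.
\end{proof}

\subsection{Empirical CLTs over $\C$ for martingales and L\'evy processes
with a random start}

\begin{prop}\label{empmart}
Let $Y$ be a c\`adl\`ag submartingale, supermartingale or L\'evy process
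on $E=[0,T]$. Let $Z$ be independent of $Y$ with a bounded density. Then
$\C$ is Donsker for $X_t=Y_t+Z$.
\end{prop}

\begin{proof}
Here constants may depend on $Y$, $Z$ and $T$. Given $\ep\in(0,1)$, it is
enough to find $0=t_0<\dots<t_k=T$ with $k\le K\ep^{-5}$ and
\begin{equation}\label{partition}
P\Bigl(\sup_{t_j\le s<t_{j+1}}|Y_s-Y_{t_j}|>\ep\Bigr)\le\ep .
\end{equation}
For then Lemma \ref{brackets}, applied with $m=0$ and $\lambda=\ep$ to
these intervals and to $\{T\}$, covers $\C$ by $K\ep^{-6}$ brackets of
size $K\ep$. For a L\'evy process, \eqref{smalltime} shows that a mesh of
order $\ep^3$ will do.

Changing sign if necessary, let $Y$ be a submartingale. Given $t_j<T$,
let $t_{j+1}$ be the largest point of $(t_j,T]$ for which
\eqref{partition} holds. It exists by right continuity of the paths and
monotone convergence. If $t_{j+1}<T$, then the oscillation of $Y$ on
$[t_j,t_{j+2})$ exceeds $\ep$ with probability greater than $\ep$. The
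intervals $[t_{2i},t_{2i+2})$ are disjoint. So it remains to show that
any number $r$ of disjoint intervals with this property satisfies
$r\le K\ep^{-5}$.

Let $\mu=\sup_{t\le T}\E|Y_t|<\infty$ and $L=6(1+\mu)/\ep$. Doob's
maximal inequality gives $P(\sup|Y|>L)\le\ep/2$. Let $U$ be the total
number of upcrossings and downcrossings by $Y$ of the intervals
$[l\ep/2,(l+1)\ep/2]\subset[-L,L]$, $l\in\mathbb Z$. The upcrossing
inequality gives
\[
\E U\le\frac{4L}\ep\Bigl(1+\frac{4(\mu+L)}\ep\Bigr)\le K\ep^{-4}.
\]
On $\{\sup|Y|\le L\}$, each time interval with oscillation greater than
$\ep$ contains such a crossing. Hence $r\ep/2\le\E U$, as required.
\end{proof}

\section{Applications to quantile CLTs with a random start}

A Gaussian process $Y$ on an uncountable set needs a reasonable version.
From now on we assume that there is a countable $E_0\subset E$ such that,
for each $t\in E$, some sequence $t_k\in E_0$ satisfies $Y_{t_k}\to Y_t$
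at every sample point. This covers all countable $E$, and all sample
continuous processes on separable metric spaces.

It is then enough to prove Theorems \ref{start}(i) and \ref{gauss} on
$E_0$. Indeed, $E_0$ is dense for $d_Y$, so the GC conditions are the
same on $E_0$ and on $E$. Order statistics are continuous functions of
the data, and the quantile functions in these theorems are continuous, so
$W_n(t_k,\alpha)\to W_n(t,\alpha)$. The bounded functions on
$E_0\times I$ for which all these limits exist form a closed subspace.
Passing to the limits maps this subspace isometrically into
$\ell_\infty(E\times I)$, and so transfers the CLT. The same holds with
$(0,1)$ in place of $I$ and a weight depending on $\alpha$.

\begin{thm}\label{start}
Let $X_t=Y_t+Z$, where $Z$ is independent of $Y$ and has a bounded,
continuous, strictly positive density $g$.

(i) If $Y$ is a centered Gaussian process on any set $E$, the quantile
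CLT holds if and only if the process $B^Y$ of \eqref{LBM} is GC.

(ii) If $Y$ is any c\`adl\`ag martingale, submartingale, supermartingale
or L\'evy process on $E=[0,T]$, the quantile CLT holds.
\end{thm}

\begin{rem}
By Dudley's entropy theorem, $B^Y$ is GC if
\begin{equation}\label{entropy}
\int_0^1\sqrt{\log N(E,d_Y,u^2)}\,du<\infty .
\end{equation}
The H\"older condition of \cite{kz1} makes these covering numbers
polynomial in $1/u$. So Theorem \ref{start} contains all three cases of
\cite[Theorem 3]{kz1}.
\end{rem}

\begin{proof}
Suppose the laws of the $Y_t$ form a tight family. Then the densities
$f(t,x)=\E g(x-Y_t)$ are equicontinuous and bounded away from $0$ on
bounded sets of $x$, uniformly in $t$. Also $\tau_\alpha(t)$ is bounded
on $E\times I$. So $q_t(\alpha)=1/f(t,\tau_\alpha(t))$ is bounded there,
the functions $\tau_\cdot(t)$ are uniformly Lipschitz on $I$, and (S)
follows.

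Tightness holds in (ii) because the paths are bounded. It holds in (i) if
$B^Y$ is GC, because $(E,d_Y)$ is then totally bounded. Propositions
\ref{empgauss} and \ref{empmart} and Corollary \ref{two}(ii) now give
(ii) and the sufficiency in (i).

Conversely, let $Y$ be Gaussian and assume the quantile CLT. By (S),
$R=\sup_t(\tau_{3/4}(t)-\tau_{1/4}(t))$ is finite. The density of $X_t$
is at most $1/\|Y_t\|_2$, so $\|Y_t\|_2\le2R$. Hence the medians
$m_t=\tau_{1/2}(t)$ are bounded, and there is an $L$ with
$P(|m_t-Y_t|>L)\le1/10$ for all $t$. Let $c=\min_{|x|\le L}g(x)>0$. The
variable $D=(m_s-Y_s)-(m_t-Y_t)$ is normal with standard deviation
$d_Y(s,t)$, so $P(|D|\ge d_Y(s,t)/2)\ge3/5$. Conditioning on $Y$ gives
\[
P(C_{s,m_s}\triangle C_{t,m_t})
\ge c\,\E\bigl[\,|D|;\ |m_s-Y_s|\le L,\ |m_t-Y_t|\le L\bigr]
\ge\frac c5\,d_Y(s,t).
\]
The left side equals $\E(G(s,m_s)-G(t,m_t))^2$. The process $G(t,m_t)$ is
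GC by Corollary \ref{two}(i), so $B^Y$ is GC by comparison.
\end{proof}

\section{Quantile CLTs with Gaussian, L\'evy and self-similar inputs}

We now add nothing to the input. The marginal laws may degenerate, and
$\C$ need not be Donsker. It is not, for instance, for Brownian motion on
$[0,T]$ \cite{kkz}. Kuelbs and Zinn \cite{kz1,kz2} dealt with this by
cutting time into dyadic blocks and using scaling. We also use dyadic
blocks. For Gaussian and L\'evy inputs, the uniform bounds of Section 3
take the place of scaling.

\subsection{Gaussian inputs}

Put $z_\alpha=\Phi^{-1}(\alpha)$ and $h(\alpha)=\varphi(z_\alpha)$. This
is the classical weight for a quantile process on all of $(0,1)$; see
\cite{cr}. The function $h$ is concave and symmetric about $1/2$, it
vanishes at $0$, and $dz_\alpha/d\alpha=1/h(\alpha)$. For $\beta\le1/2$
and a standard normal $\chi$, the usual tail estimates give
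\begin{equation}\label{mills}
h(\beta)\le\beta(1+|z_\beta|),\quad
|z_\beta|\le\sqrt{2\log(1/\beta)},\quad
\E(z_\beta-\chi)_+^2\le\frac{K\beta}{(1+|z_\beta|)^2}.
\end{equation}
Constants $K$ in this subsection are absolute.

\begin{lem}\label{alllevels}
Let the input be a centered Gaussian process $\xi$ with unit variances on
a countable set $E$, with $w=\E\sup\xi<\infty$. For each $n$ there are
variables $\zeta_j\ge0$ with $\E\zeta_j\le2$ such that the following
hold, where $V_J=\sum_{j\ge J}\sqrt{j2^{-j}}\,(w+\zeta_j)$.

(i) $\|hW_n\|_{E\times(0,1)}\le K(\|\nu_n\|_{E\times\R}+V_1)$.

(ii) Let $J\ge2$ and
$\omega_J=\sup\{|\nu_n(t,x)|:t\in E,\ \Phi(-|x|)\le2^{1-J}\}$. If
$\omega_J<2^{-J}\sqrt n$, then
$h(\alpha)|W_n(t,\alpha)|\le K(\omega_J+V_J)$ whenever
$\min(\alpha,1-\alpha)\le2^{-J}$.
\end{lem}

\begin{proof}
We use only that at least $n\alpha$ of the values $\xi^{(i)}_t$ are
$\le\tau^n_\alpha(t)$, and at least $n(1-\alpha)$ are
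$\ge\tau^n_\alpha(t)$. This property is symmetric under reflection.

For $j\ge1$ let $\beta=2^{-j}$ and
\[
R_j=\sup_{t,v}\sum_{i\le n}v_i(z_\beta-\xi^{(i)}_t),
\]
where $v$ ranges over unit vectors with nonnegative coordinates. If
$\rho=\E\xi_s\xi_t$ and $c=\langle v,v'\rangle$, then
$2-2\rho c\le(2-2\rho)+(2-2c)$. So we may compare with
$\xi_t+\sum_iv_i(z_\beta-\chi_i)$, where the $\chi_i$ are standard normal
and independent of each other and of $\xi$. By \eqref{mills},
\[
\E R_j\le w+\bigl(n\E(z_\beta-\chi)_+^2\bigr)^{1/2}
\le w+\frac{K\sqrt{n\beta}}{1+|z_\beta|}.
\]
Define $R_j'$ in the same way from $-\xi$, and put
$\zeta_j=|R_j-\E R_j|+|R_j'-\E R_j'|$. Concentration gives
$\E\zeta_j\le2$.

Let $\beta/2<\alpha\le\beta$. Take $v$ constant on the indices with
$\xi^{(i)}_t\le\tau^n_\alpha(t)$, and zero elsewhere. This shows that
$\sqrt{n\alpha}\,(z_\alpha-\tau^n_\alpha(t))_+\le(R_j)_+$. By
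\eqref{mills},
\begin{equation}\label{outward}
-h(\alpha)W_n(t,\alpha)\le K\alpha\sqrt n+K\sqrt{j2^{-j}}\,(w+\zeta_j).
\end{equation}
By reflection, $h(\alpha)W_n(t,1-\alpha)$ has the same upper bound.

To prove (i), let $\omega=\|\nu_n\|$ and $\Delta=\omega/\sqrt n$. We may
assume $\alpha\le1/2$. We have
\begin{equation}\label{near}
|\Phi(\tau^n_\alpha(t))-\alpha|\le\Delta .
\end{equation}
If $\alpha\ge2\Delta$, then \eqref{near} and $h(\alpha/2)\ge h(\alpha)/2$
give $-hW_n\le2\omega$. If $\alpha<2\Delta$, then \eqref{outward} gives
$-hW_n\le K(\omega+V_j)$. This is the lower bound.

For the upper bound, note that $h\ge h(\alpha)/2$ on $[\alpha,3/4]$. So
if $\Delta\le1/4$, then \eqref{near} gives $hW_n\le2\omega$. If
$\Delta>1/4$, use $\tau^n_\alpha\le\tau^n_{1/2}$,
$h(\alpha)|z_\alpha|\le1$, and the reflected form of \eqref{outward} at
level $1/2$. These give $hW_n\le K(\sqrt n+V_1)\le K(\omega+V_1)$.

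For (ii), let $\alpha\le2^{-J}$ and $\Delta=\omega_J/\sqrt n<2^{-J}$. We
have $F_n(t,x)>\alpha$ whenever $\alpha+\Delta<\Phi(x)\le2^{1-J}$. So
$\Phi(\tau^n_\alpha(t))\le\alpha+\Delta<2^{1-J}$, and the definition of
$\omega_J$ then gives $\Phi(\tau^n_\alpha(t))\ge\alpha-\Delta$. Thus
\eqref{near} holds again. The preceding argument now applies with
$j\ge J$ and $\Delta\le1/4$.
\end{proof}

For a centered Gaussian process $X$, let $\sigma_t=\|X_t\|_2$. Let
$\rho(s,t)$ be the correlation of $X_s$ and $X_t$, taken to be $0$ if
$\sigma_s\sigma_t=0$. At $\alpha=1/2$ the process \eqref{limit} is the
centered Gaussian process $\Lambda$ with
\[
\E\Lambda_s\Lambda_t=\sigma_s\sigma_t\arcsin\rho(s,t).
\]
For Brownian motion this is the limit found in \cite{sw1}.

\begin{thm}\label{gauss}
For a centered Gaussian input $X$ on any set $E$, the following are
equivalent.
\begin{enumerate}
\item[(a)] For some $\alpha\in(0,1)$, $W_n(\cdot,\alpha)$ satisfies the
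CLT on $E$.
\item[(b)] The quantile CLT holds on $E$.
\item[(c)] $h(\alpha)W_n(t,\alpha)$ satisfies the CLT on $E\times(0,1)$.
\item[(d)] $\Lambda$ is GC.
\end{enumerate}
Whether or not these hold, there is an absolute constant $K$ such that
\begin{equation}\label{twosided}
(2\pi)^{-1/2}\,\E\|\Lambda\|_E\le\sup_n\E\|hW_n\|_{E\times(0,1)}
\le K\,\E\|\Lambda\|_E .
\end{equation}
\end{thm}

\begin{rem}
By \eqref{dLambda} below,
$d_\Lambda^2(s,t)\le K\max(\sigma_s,\sigma_t)\,d_X(s,t)$. So
\eqref{entropy}, with $d_X$ in place of $d_Y$, implies (d). For a
continuous stationary process on $[0,T]$, $\Lambda$ is stationary and
$d_\Lambda^2\asymp d_X$. The Dudley--Fernique theorem
\cite[Chapter 13]{lt} then shows that \eqref{entropy} is also necessary.
For example, suppose $d_X(s,t)\asymp(\log(1/|s-t|))^{-p}$ as $|s-t|\to0$.
Such a stationary process is sample continuous for $p>1/2$. Its medians
satisfy the CLT if and only if $p>1$.
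\end{rem}

\begin{proof}
We may assume that $E$ is countable. Clearly (c) implies (b), and (b)
implies (a). A direct computation gives
\begin{equation}\label{dLambda}
d_\Lambda^2(s,t)=\frac\pi2(\sigma_s-\sigma_t)^2
+2\sigma_s\sigma_t\arccos\rho(s,t).
\end{equation}
Here $q_t(\alpha)=\sigma_t/h(\alpha)$. The derivative of the bivariate
normal distribution function with respect to the correlation is the
bivariate density \cite{pl}. Hence, with $\rho=\rho(s,t)$,
\[
h(\alpha)^2\,\E(W(s,\alpha)-W(t,\alpha))^2
=\alpha(1-\alpha)(\sigma_s-\sigma_t)^2
+\frac{\sigma_s\sigma_t}\pi\int_\rho^1
\frac{e^{-z_\alpha^2/(1+u)}}{\sqrt{1-u^2}}\,du .
\]
The part of the integral over $u\ge\max(\rho,0)$ is at least
$\frac12e^{-z_\alpha^2}\arccos\rho$. So $d_\Lambda$ is at most a constant
multiple of the distance of $W(\cdot,\alpha)$. Thus (a) implies (d).

Next assume $\E\|\Lambda\|<\infty$, so that
$\sup\sigma_t\le\E\|\Lambda\|<\infty$. Where $\sigma_t=0$ we have $W_n=0$
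a.s. Elsewhere let $\xi_t=X_t/\sigma_t$, so that $W_n$ is $\sigma_t$
times the quantile process of $\xi$. By \eqref{dLambda}, the process
$B=B^\xi$ satisfies
\begin{equation}\label{dom}
\tfrac12d_\xi^2(s,t)\le d_B^2(s,t)=d_\xi(s,t)\le\arccos\rho(s,t)
\le\frac{d_\Lambda^2(s,t)}{2\sigma_s\sigma_t}.
\end{equation}
For $k\in\mathbb Z$ let $E_k=\{t:2^{-k-1}<\sigma_t\le2^{-k}\}$, ignoring
empty sets, and let $\ep_k=\E\sup_{E_k}\Lambda$. By \eqref{dom} and
comparison, $\E\sup_{E_k}\xi$ and $\E\sup_{E_k}B$ are at most
$K2^k\ep_k$. Let $\omega^{(k)}$ be the supremum norm of the empirical
process of $\xi$ on $E_k\times\R$. Proposition \ref{empgauss} gives
$\E\omega^{(k)}\le K(1+2^k\ep_k)$, and (F3) gives
$\E|\omega^{(k)}-\E\omega^{(k)}|\le K$. So Lemma \ref{alllevels}(i)
yields
\[
\|hW_n\|_{E_k\times(0,1)}\le K\ep_k+2^{-k}\Theta_k,
\qquad\Theta_k\ge0,\quad\E\Theta_k\le K .
\]
Therefore, for all $n$ and $l$,
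\begin{equation}\label{shells}
\E\|hW_n\|_{\{\sigma_t\le2^{-l}\}\times(0,1)}
\le K\Bigl(\sup_{k\ge l}\ep_k+2^{-l}\Bigr).
\end{equation}
Taking the least $l$ with $E_l\ne\emptyset$ gives the upper bound in
\eqref{twosided}. The lower bound follows from finite dimensional
convergence at $\alpha=1/2$ and Fatou's lemma.

Finally assume (d). The $d_\Lambda$-diameter of $E_k$ is at most
$K2^{-k}$, so $\ep_k\to0$ by (F2). Thus \eqref{shells} tends to $0$ as
$l\to\infty$, uniformly in $n$. By (F1), it suffices to prove (c) for the
input $\xi$ on $E'=\{t:\sigma_t>2^{-l}\}$, with $l$ fixed.

By \eqref{dom}, $B$ is GC on $E'$ and $\E\sup_{E'}\xi<\infty$.
Proposition \ref{empgauss} shows that $\C$ is Donsker there. Corollary
\ref{two}(ii) then gives the CLT on $E'\times[2^{-J},1-2^{-J}]$ for every
$J$. The variance of $G$ is at most $2^{1-J}$ on the set defining
$\omega_J$. So, as in the proof of Theorem \ref{general},
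$\lim_J\limsup_nP(\omega_J>\eta)=0$ for each $\eta>0$. Also
$\E V_J\to0$ uniformly in $n$. Lemma \ref{alllevels}(ii) and (F1) now
give (c).
\end{proof}

\subsection{L\'evy inputs}

Fix $T>0$, and now let $E_k=[2^{-k-1}T,2^{-k}T]$ for $k\ge0$.

\begin{thm}\label{levy}
Let $X$ be any L\'evy process. The quantile CLT holds on $[0,T]$ if and
only if both of the following hold.

\smallskip\noindent{\bf(L1)} $q_t(\alpha)$ exists and is jointly
continuous on $(0,T]\times(0,1)$.

\smallskip\noindent{\bf(L2)} For every $I$ and every $\ep>0$,
\[
\sum_{k\ge0}\exp\bigl(-\ep/m_k(I)^2\bigr)<\infty,\qquad\text{where }
m_k(I)=\max_{t\in E_k,\ \alpha\in I}q_t(\alpha).
\]
Terms with $m_k(I)=0$ are read as $0$.
\end{thm}

\begin{rem}
The proof of necessity uses only (S) and the fact that \eqref{limit} is
GC on each $[0,T]\times I$. So these two properties together are also
equivalent to the quantile CLT. Unlike Theorem \ref{gauss}, the criterion
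concerns all $I$ at once. We do not characterize the CLT at a single
level.
\end{rem}

\begin{proof}
Assume (L1) and (L2). For $0<\delta<T$, condition (S) holds on
$[\delta,T]$ by compactness, and $\C$ is Donsker there by Proposition
\ref{emplevy} and (F1). So the quantile CLT holds on $[\delta,T]$ by
Corollary \ref{two}(ii). By (F1), it remains to show that $W_n$ is small
near $t=0$.

Let $I\subset[2a,1-2a]$ with $a>0$, $m_k=m_k([a,1-a])$ and
$\omega_k=\|\nu_n\|_{E_k\times\R}$. If $\omega_k\le a\sqrt n$, then
\eqref{sandwich} gives $\|W_n\|_{E_k\times I}\le m_k\omega_k$. Fix
$\eta>0$. Since (L2) forces $m_k\to0$, for large $l\ge1$ we have
$K_0m_k\le\eta/2$ for all $k\ge l$. Proposition \ref{emplevy} then gives,
for large $n$,
\[
P\Bigl(\max_{l\le k\le n}\|W_n\|_{E_k\times I}>\eta\Bigr)
\le\sum_{k\ge l}e^{-\eta^2/(2m_k^2)}+ne^{-2(a\sqrt n-K_0)^2}.
\]
By \eqref{smalltime}, all $n$ paths stay in $[-1/n,1/n]$ up to time
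$2^{-n}T$, except with probability $O(n^32^{-n})$. For large $n$,
\eqref{smalltime} also gives $|\tau_\alpha(t)|\le1/n$ on
$[0,2^{-n}T]\times I$. So $|W_n|\le2/\sqrt n$ on that set with
probability tending to $1$. Hence
\[
\limsup_nP\bigl(\|W_n\|_{[0,2^{-l}T]\times I}>\eta\bigr)
\le\sum_{k\ge l}e^{-\eta^2/(2m_k^2)},
\]
which tends to $0$ as $l\to\infty$.

Conversely, assume the quantile CLT, so that (S) holds. Each
$\tau_\cdot(t)$ is continuous and $X$ is continuous in probability, so
$\tau_\alpha(s)\to\tau_\alpha(t)$ as $s\to t$. By (S) and the
Arzel\`a--Ascoli theorem, $q_s\to q_t$ uniformly on every $I$. This
proves (L1).

For (L2) we use a simple case of the maximal correlation bound of
\cite{dks}. If $t\ge2s$, bounded functions of $X_s$ and of $X_t$ have
correlation at most $2^{-1/2}$. Indeed, let $V$ be a centered bounded
function of $X_t$. Its conditional expectations given $X_s$ and given
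$X_{2s}-X_s$ are its projections on two orthogonal subspaces, and they
have equal norms. So each has squared norm at most $\E V^2/2$.

Fix $I$ and write $m_k=m_k(I)$. Choose $(t_k,\alpha_k)\in E_k\times I$
where $m_k$ is attained, and put $W^k=W(t_k,\alpha_k)$. Its variance is
$m_k^2\alpha_k(1-\alpha_k)$. If $l\ge k+2$, then $t_k\ge2t_l$, so
\[
\E(W^k-W^l)^2\ge(1-2^{-1/2})\bigl(\E(W^k)^2+\E(W^l)^2\bigr).
\]
Thus, for some $c=c(I)>0$, a $d_W$-ball of radius $cu$ contains
$(t_k,\alpha_k)$ for at most two indices $k$ with $m_k>u$. Let
$n(u)=\#\{k:m_k>u\}$. Since $W$ is GC, (F2) shows that $n(u)$ is finite
and that $\log(1+n(u))=o(u^{-2})$ as $u\to0$. Therefore
\[
\sum_ke^{-\ep/m_k^2}\le n(1)+\sum_{j\ge0}n(2^{-j-1})e^{-\ep4^j}<\infty .
\qedhere
\]
\end{proof}

\begin{cor}\label{levycor}
The quantile CLT holds on $[0,T]$ for a L\'evy process $X$ in each of the
following cases.

(i) $X$ has a nonzero Gaussian component. The jumps and the drift are
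arbitrary.

(ii) For every $t>0$, the law of $X_t$ is unimodal and has an integrable
characteristic function. By \cite{ya}, this includes all nondegenerate
stable processes, of any index and skewness.
\end{cor}

\begin{proof}
In both cases Fourier inversion gives a density $f(t,x)$ that is jointly
continuous for $t>0$. It is positive wherever $0<F(t,x)<1$, by
convolution in (i) and by unimodality in (ii). Hence $\tau_\alpha(t)$ and
$q_t(\alpha)=1/f(t,\tau_\alpha(t))$ are jointly continuous, which is
(L1).

Let $I\subset[2a,1-2a]$, $\alpha\in I$, and let $t$ be small. By
\eqref{smalltime}, $|\tau_a(t)|$ and $|\tau_{1-a}(t)|$ are at most
$K\sqrt t$, where $K$ depends on $X$ and $a$. In case (i), $X_t$ is the
sum of a $N(0,\sigma^2t)$ variable and an independent variable. By
\eqref{smalltime}, the latter lies in $[-K\sqrt t,K\sqrt t]$ with
probability at least $1/2$. So $f(t,\tau_\alpha(t))\ge c/\sqrt t$ for
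some $c>0$. In case (ii), the density is at most $f(t,\tau_\alpha(t))$ on
one side of $\tau_\alpha(t)$. So
$a\le f(t,\tau_\alpha(t))(\tau_{1-a}(t)-\tau_a(t))$. In both cases
$m_k(I)=O(2^{-k/2})$, and (L2) follows.
\end{proof}

\begin{rem}
Condition (L1) alone is not enough. Let $x_k=2^{-10^k}$ and
$X=S+\sum_{k\ge1}x_kN^k$, with independent terms. Here $S$ is symmetric
$\frac12$-stable, and $N^k$ is compound Poisson with rate $x_k^{-7/4}$
and symmetric jumps $\pm1$. The term $S$ makes the densities positive and
jointly continuous, so (L1) holds. At time $t_k=x_k^{7/4}$, the terms
other than $x_kN^k$ add up to at most $x_k/3$ in modulus, except with
probability $O(x_k^{5/4})$. To see this, use the stable tail for $S$, the
chance of a jump for the earlier terms, and Chebyshev's inequality for
the later ones. So $P(x_k/3<X_{t_k}<2x_k/3)=O(x_k^{5/4})$, while
$F(t_k,x_k/2)$ converges to a point of $(0,1)$. Thus $q$ is unbounded on
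some $(0,T]\times I$. The quantile CLT holds on every $[\delta,T]$ and
fails on $[0,T]$.
\end{rem}

\subsection{Self-similar inputs}

Theorem 1 of \cite{kz2} deduces the quantile CLT on $[0,T]$ from the one
on $[1,2]$ for a c\`adl\`ag self-similar process. It further assumes
positive symmetric unimodal densities, the empirical CLT on $[1,2]$, and
a polynomial tail bound for $\sup_{[1,2]}|X|$. None of these three
assumptions is needed.

\begin{thm}\label{self}
Let $\{X_t:t\ge0\}$ be c\`adl\`ag and self-similar with index $H>0$. Then
the quantile CLT holds on $[0,T]$ if and only if it holds on $[1,2]$.
\end{thm}

\begin{proof}
The processes $W_n(ct,\alpha)$ and $c^HW_n(t,\alpha)$ have the same law.
This gives necessity, and allows us to take $T=1$. Assume the quantile
CLT on $[1,2]$. By scaling, Lemma \ref{necS}, \eqref{pointwise} and (F1),
it holds on each $[\delta,1]$. Again it remains to show that $W_n$ is
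small near $t=0$.

Let $I\subset[2a,1-2a]$, $I'=[a,1-a]$ and $m=1+\sup_{[1,2]\times I'}q$,
which is finite by Lemma \ref{necS}. Choose $M$ so that
$P(\|W_n\|_{[1,2]\times I'}\le M)\ge1/2$ for large $n$. Changing
$u\sqrt n$ of the paths changes $F_n$ by at most $u/\sqrt n$. So, as in
\eqref{sandwich}, the new empirical $\alpha$-quantile lies between the
old ones at the levels $\alpha\pm u/\sqrt n$. By (F3),
\[
P\bigl(\|W_n\|_{[1,2]\times I}>M+mu\bigr)\le2e^{-u^2},
\qquad0\le u\le a\sqrt n .
\]
Fix $\eta>0$ and put $v_k=(\eta2^{kH}-M)/m$. For large $l$, scaling gives
\[
P\Bigl(\max_{l\le k\le n}\|W_n\|_{[2^{-k},2^{1-k}]\times I}>\eta\Bigr)
\le2\sum_{k\ge l}e^{-v_k^2}+2ne^{-a^2n}.
\]
This tends to $0$ as $n\to\infty$ and then $l\to\infty$.

For the remaining times, choose $L$ with $P(\sup_{t\le1}|X_t|>L)<a$. With
probability tending to $1$, fewer than $2an$ of the paths leave $[-L,L]$
during $[0,1]$, and then $\|W_n\|_{[0,1]\times I}\le2L\sqrt n$. By
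scaling, $\|W_n\|_{[0,2^{-n}]\times I}\le2L\sqrt n\,2^{-nH}$ with
probability tending to $1$. An application of (F1) completes the proof.
\end{proof}

\begin{thebibliography}{DMS22}
\bibitem[AT07]{at} R. J. Adler and J. E. Taylor, \emph{Random Fields and
Geometry}, Springer, 2007.
\bibitem[BK25]{bk} B. K. Beare and T. Kaji, A necessary and sufficient
condition for convergence in distribution of the quantile process in
$L^1(0,1)$, arXiv:2502.01254.
\bibitem[BM23]{bm} D. Bartl and S. Mendelson, Empirical approximation of
the gaussian distribution in $\R^d$, arXiv:2309.02013.
\bibitem[CR78]{cr} M. Cs\"org\H{o} and P. R\'ev\'esz, Strong
approximations of the quantile process, Ann. Statist. 6 (1978), 882--894.
\bibitem[DKS01]{dks} A. Dembo, A. Kagan and L. A. Shepp, Remarks on the
maximum correlation coefficient, Bernoulli 7 (2001), 343--350.
\bibitem[DMS22]{dms} S. Dirksen, S. Mendelson and A. Stollenwerk, Sharp
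estimates on random hyperplane tessellations, arXiv:2201.05204.
\bibitem[Gho71]{gh} J. K. Ghosh, A new proof of the Bahadur
representation of quantiles and an application, Ann. Math. Statist. 42
(1971), 1957--1961.
\bibitem[GZ84]{gz} E. Gin\'e and J. Zinn, Some limit theorems for
empirical processes, Ann. Probab. 12 (1984), 929--989.
\bibitem[KKZ13]{kkz} J. Kuelbs, T. Kurtz and J. Zinn, A CLT for empirical
processes involving time-dependent data, Ann. Probab. 41 (2013),
785--816.
\bibitem[KM16]{km} P. Kevei and D. M. Mason, Bahadur--Kiefer
representations for time dependent quantile processes, arXiv:1606.06045.
\bibitem[KZ11]{kz1} J. Kuelbs and J. Zinn, Empirical quantile CLTs for
time dependent data, arXiv:1111.4591. Theorem numbers refer to the
version of November 2011.
\bibitem[KZ13]{kz2} J. Kuelbs and J. Zinn, Empirical quantile CLTs for
some self-similar processes, arXiv:1308.4194.
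\bibitem[LT91]{lt} M. Ledoux and M. Talagrand, \emph{Probability in
Banach Spaces}, Springer, 1991.
\bibitem[McD89]{mcd} C. McDiarmid, On the method of bounded differences,
\emph{Surveys in Combinatorics 1989}, Cambridge Univ. Press, 148--188.
\bibitem[Pla54]{pl} R. L. Plackett, A reduction formula for normal
multivariate integrals, Biometrika 41 (1954), 351--360.
\bibitem[PV14]{pv} Y. Plan and R. Vershynin, Dimension reduction by
random hyperplane tessellations, Discrete Comput. Geom. 51 (2014),
438--461.
\bibitem[Rog61]{ro} B. A. Rogozin, An estimate for concentration
functions, Theory Probab. Appl. 6 (1961), 94--97.
\bibitem[Swa07]{sw1} J. Swanson, Weak convergence of the scaled median of
independent Brownian motions, Probab. Theory Related Fields 138 (2007),
269--304.
\bibitem[Swa11]{sw2} J. Swanson, Fluctuations of the empirical quantiles
of independent Brownian motions, Stochastic Process. Appl. 121 (2011),
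479--514.
\bibitem[Tal05]{ta} M. Talagrand, \emph{The Generic Chaining}, Springer,
2005.
\bibitem[Ver72]{ve} W. Vervaat, Functional central limit theorems for
processes with positive drift and their inverses, Z. Wahrsch. Verw.
Gebiete 23 (1972), 245--253.
\bibitem[VW96]{vw} A. W. van der Vaart and J. A. Wellner, \emph{Weak
Convergence and Empirical Processes}, Springer, 1996.
\bibitem[Yam78]{ya} M. Yamazato, Unimodality of infinitely divisible
distribution functions of class $L$, Ann. Probab. 6 (1978), 523--531.
\end{thebibliography}
\end{document}
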